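# Two-Variable Logics with an Invariant Successor

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sentence is successor-invariant if it may refer to a successor relation on the universe, but its truth does not depend on which one is supplied. Rossman proved that such sentences can define properties of finite structures that are not first-order. We show that this is impossible with two variables. Over all finite structures, every successor-invariant sentence of $\mathrm{FO}^2$ is equivalent to a first-order sentence, which consists of one block of quantifiers followed by an $\mathrm{FO}^2$ formula. Over undirected structures we obtain an exact characterisation: the successor is worth precisely a bounded number of arbitrarily chosen constants.

We also show that the successor adds nothing to order-invariant $\mathrm{FO}^2$. The same holds for every binary predicate that is first-order definable from the order and the unary relations.

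## 1 Introduction

A finite structure stored in memory comes with an enumeration of its elements. A query may use this enumeration, provided that its answer does not depend on it. This gives *order-invariant* first-order logic, which sees the enumeration as a linear order, and *successor-invariant* first-order logic, which sees only consecutive elements. Both are more expressive than first-order logic (FO) on finite structures. For the order this is due to Gurevich (see [9]), and for the successor to Rossman [11].

In this paper we study the two-variable fragment $\mathrm{FO}^2$, where invariance is a decidable property of sentences. Zeume and Harwath proved this for the order [13]. Bednarczyk, Kojelis and Szymański recently proved it for the order together with its successor [2].

Much less is known about what these sentences express. Collapses to FO have been obtained on classes of bounded degree, by Grange for successor-invariant FO [6], and by Bednarczyk and Grange for order-invariant $\mathrm{FO}^2$ [1, 7]. To our knowledge, no such collapse was known for successor-invariant $\mathrm{FO}^2$ over all finite structures.

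**The role of the successor.** Defining the successor $S$ from the order takes a third variable. In particular, the formula $\exists y\,(S(x,y)\wedge E(x,y))$ has no counterpart in $\mathrm{FO}^2$ with the order alone. So it is not even clear that successor-invariant $\mathrm{FO}^2$ is contained in order-invariant $\mathrm{FO}^2$. We answer two questions. Can Rossman's separation be achieved with two variables? Does the successor make order-invariant $\mathrm{FO}^2$ stronger?

**Results.** Both answers are negative, with no restriction on the degree or density of the structures.

- Successor-invariant $\mathrm{FO}^2$ *collapses* to FO. Each sentence is equivalent to one of the form $\exists\bar z\,\psi$ and to one of the form $\forall\bar z\,\psi'$, where $\psi$ and $\psi'$ use two further variables.
- Over undirected structures it is *characterised* as $\mathrm{FO}^2$ with constants, subject to invariance under the choice of those constants. This characterisation fails for directed structures.
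- In the presence of the order, the successor can be *eliminated* from invariant sentences. So can every first-order predicate of the underlying word, such as "some element between $x$ and $y$ satisfies $P$".

The proofs share one construction. By Ramsey's theorem, a large structure contains a long homogeneous sequence. Some factor of this sequence can be repeated any number of times without affecting the sentence. We then re-enumerate the enlarged structure, using the new elements to keep the old ones far apart. Under this enumeration, no two old elements are ever consecutive.

**Related work.** Bednarczyk and Grange conjecture that order-invariant $\mathrm{FO}^2$ is contained in FO over all finite structures [1]. We do not settle that conjecture. Our third result shows that it is equivalent to its extension to the successor and to word predicates.

Several ingredients have precedents. Preserving an $\mathrm{FO}^2$ sentence by preserving what each element sees is the usual method in small-model constructions [5, 10]. Binary predicates of a word were added as atoms to $\mathrm{FO}^2$ by Krebs et al. for betweenness [8], and by Dartois, Filiot and Lhote for arbitrary MSO formulas [4]. The fact that only the outermost occurrences of a type matter is used in [4, 10, 12]. Placing representatives of the types at both ends of an order appears in [1, 7].

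## 2 Invariant two-variable logics

**Structures.** We fix a finite signature $\sigma$ of unary and binary relation symbols. Structures are finite and non-empty. A structure is *undirected* if all its binary relations are symmetric. For distinct elements $a,b$, we write $\mathrm{tp}(a,b)$ for the set of atomic $\sigma$-formulas in $x,y$ that hold of $(a,b)$. This includes the atoms that mention only $x$ or only $y$. The *letter* of an element is the set of unary symbols that it satisfies.

**Invariance.** Given a linear order $<$ on a structure, let $S$ be its successor relation. We write $\mathrm{FO}^2[S]$, $\mathrm{FO}^2[<]$ and $\mathrm{FO}^2[<,S]$ for two-variable logic with equality over $\sigma$ and the listed symbols.

A *word predicate* is a first-order formula $\theta(x,y)$, with any number of bound variables, over $<$ and the unary symbols of $\sigma$. The logic $\mathrm{FO}^2[W]$ allows all word predicates as atoms. It contains $\mathrm{FO}^2[<,S]$.

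A sentence is *invariant* if, on every $\sigma$-structure, it has the same truth value for all linear orders. It then defines a class of $\sigma$-structures. We write $\mathrm{inv}\text{-}\mathcal L$ for the family of classes defined by the invariant sentences of $\mathcal L$.

**Constants.** A sentence of $\exists^*\mathrm{FO}^2$ has the form $\exists z_1\cdots\exists z_m\,\psi$, where $\psi$ is an $\mathrm{FO}^2$ sentence that uses the $z_i$ as constants. The fragment $\forall^*\mathrm{FO}^2$ is defined dually. Both are contained in FO.

An $m$-tuple in a structure $A$ is *admissible* if it has $\min(m,|A|)$ distinct entries. An $\mathrm{FO}^2$ sentence with $m$ constants is *name-invariant* if, on every structure, it has the same truth value for all admissible tuples.

**Example 1.** With one constant $c$, consider
$$\forall x\forall y\;\bigl(E(x,y)\leftrightarrow (E(c,x)\leftrightarrow\neg E(c,y))\bigr).$$
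For any choice of $c$, this says that a graph is complete bipartite, possibly with one side empty. Taking for $c$ the element without a predecessor gives an invariant sentence of $\mathrm{FO}^2[S]$.

This property is not definable in $\mathrm{FO}^2$, even with counting quantifiers. For $n\ge3$, compare $K_{n,n}$ with two $n$-cliques joined by a perfect matching. Both graphs are $n$-regular on $2n$ vertices.

## 3 Expressiveness

### 3.1 The successor alone

Our main result rules out a two-variable version of Rossman's theorem.

**Theorem 2 (Collapse).** *Over all finite structures, every invariant sentence of $\mathrm{FO}^2[S]$ is equivalent to a sentence of $\exists^*\mathrm{FO}^2$ and to a sentence of $\forall^*\mathrm{FO}^2$. In particular, $\mathrm{inv}\text{-}\mathrm{FO}^2[S]\subseteq\mathrm{FO}$.*

For undirected structures, Example 1 shows the only way in which the successor can help. In the next statement, invariance is required on undirected structures only.

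**Theorem 3 (Characterisation).** *A class of undirected structures is definable by an invariant sentence of $\mathrm{FO}^2[S]$ if and only if it is definable by a name-invariant sentence of $\mathrm{FO}^2$.*

The restriction to undirected structures is necessary.

**Proposition 4.** *The property "$E$ is a tournament on the complement of $P$, and $|P|\ge3$" is in $\mathrm{inv}\text{-}\mathrm{FO}^2[S]$. It is not definable by a name-invariant sentence.*

*Proof.* The first conjunct is in $\mathrm{FO}^2$, so assume that it holds. Let $X$ be the set of elements outside $P$ whose predecessor is in $P$. As $X$ is a tournament, $|X|\ge3$ holds exactly when some member of $X$ has both an in-neighbour and an out-neighbour in $X$. This is expressible, and it implies $|P|\ge3$.

If $|X|\le2$, the edge relation tells the members of $X$ apart, so each is definable. Every maximal run of consecutive $P$-elements ends just before a member of $X$, or at the last element. Walking backwards with two variables measures the length of each run up to three. This decides whether $|P|\ge3$.

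For the second claim, take a tournament with at least as many vertices as there are constants, and interpret the constants in it. Adding two isolated $P$-elements or adding three gives $\mathrm{FO}^2$-equivalent structures. ∎

### 3.2 The successor with the order

**Theorem 5 (Elimination).** *Every invariant sentence of $\mathrm{FO}^2[W]$ is equivalent, over all finite structures, to an invariant sentence of $\mathrm{FO}^2[<]$.*

This determines how all the logics of Section 2 compare.

**Corollary 6.** *If $\sigma$ contains a unary symbol, then*
$$\mathrm{FO}^2\;\subsetneq\;\mathrm{inv}\text{-}\mathrm{FO}^2[S]\;\subsetneq\;\mathrm{inv}\text{-}\mathrm{FO}^2[<]\;=\;\mathrm{inv}\text{-}\mathrm{FO}^2[<,S]\;=\;\mathrm{inv}\text{-}\mathrm{FO}^2[W].$$

*Proof.* The equalities and the second inclusion follow from Theorem 5. Having at least three elements separates the first two logics.

The property $|P|\ge3$ is in $\mathrm{inv}\text{-}\mathrm{FO}^2[<]$. To see that it is not in $\mathrm{inv}\text{-}\mathrm{FO}^2[S]$, take structures with empty binary relations and many elements outside $P$. If the constants are interpreted outside $P$, then $\mathrm{FO}^2$ cannot distinguish $|P|=2$ from $|P|=3$. Now apply Theorem 3. ∎

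Bednarczyk and Grange proved that every property in $\mathrm{inv}\text{-}\mathrm{FO}^2[<]$ is first-order definable on each class of bounded degree [1, Theorem 5.1]. By Theorem 5, the same holds for $\mathrm{inv}\text{-}\mathrm{FO}^2[W]$.

## 4 Pumping and padding

This section proves a transfer property, Proposition 10, from which the three theorems follow.

### 4.1 Sorted orders

We divide the elements into *sorts*. For Theorems 2 and 3 there is a single sort. For Theorem 5 there is one sort per letter. Fix an order on the sorts. A linear order on a structure is *sorted* if it lists the sorts one after another in this order.

Let $S_j(x,y)$ say that $x$ and $y$ have the same sort and that $y$ is the $j$-th element after $x$.

**Lemma 7.** *With one sort per letter, every sentence of $\mathrm{FO}^2[W]$ is equivalent on sorted orders to a sentence of $\mathrm{FO}^2[<,S_1,\dots,S_d]$, for some $d$.*

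*Proof.* Let $\theta(x,y)$ be a word predicate of quantifier rank $q$. Cut the word at $x$, at $y$ and between the sorts. Each remaining segment is a power of one letter.

Linear orders with at least $2^q$ elements agree on sentences of rank $q$, and such agreement is preserved by concatenation (see [9]). Hence $\theta(x,y)$ depends only on the letters and relative order of $x,y$, and on the segment lengths truncated at $2^q$.

A segment running from $x$ to $y$ is measured by the atoms $S_j$ with $j\le2^q$. Every other segment is a whole sort, or runs from one variable to an end of its sort. Its truncated length is expressible in $\mathrm{FO}^2[<]$. ∎

For the rest of the section, fix a sentence $\varphi$ of $\mathrm{FO}^2[<,S_1,\dots,S_d]$, of quantifier rank $k$, whose truth value is the same for all sorted orders. For Theorem 3 this is assumed on undirected structures only. The construction below preserves undirectedness, so this causes no difficulty.

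Let $\rho(x,y)$ record which of the atoms $<,S_1,\dots,S_d$ hold of $(x,y)$ and of $(y,x)$.

### 4.2 Pumping a homogeneous sequence

A sequence $h_1,\dots,h_n$ of distinct elements, with $n\ge3$, is *homogeneous* if $\mathrm{tp}(h_i,h_j)$ has the same value $t$ for all $i<j$. Its members then satisfy the same one-variable atoms.

Suppose that, for some of the sorts $\alpha$, we are given a homogeneous sequence $H_\alpha$ of length $n$ inside $\alpha$, with type $t_\alpha$. A *loop choice* $P$ selects indices $1\le i_\alpha<j_\alpha\le n$ for each of these sorts.

Given numbers $s=(s_\alpha)$, we define an extension $A[P,s]$ of $A$. Dropping the subscript $\alpha$, extend each sequence $H$ to the *run*
$$h_1\cdots h_j\,(h_{i+1}\cdots h_j)^{s}\,h_{j+1}\cdots h_n .$$
The $s$ additional factors consist of new elements, called *pads*. The elements of $A$ are called *old*. Let $\pi$ fix the old elements and send each pad to the element that it copies.

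- If $x$ precedes $y$ in the run of sort $\alpha$, put $\mathrm{tp}(x,y)=t_\alpha$.
- If $x\neq y$ are not in a common run, put $\mathrm{tp}(x,y)=\mathrm{tp}(\pi x,\pi y)$.

These assignments agree on one-variable atoms, so they define a structure. Its definition does not involve any linear order on $A$.

**Lemma 8 (Pumping).** *There is a number $N$, depending only on $\varphi$, with the following property. For every $A$ and all sequences $H_\alpha$ of length $n\ge\max(d,3)$, there are colourings $\chi_\alpha:\{1,\dots,n\}\to\{1,\dots,N\}$ such that, whenever $\chi_\alpha(i_\alpha)=\chi_\alpha(j_\alpha)$ for all $\alpha$, the structures $A$ and $A[P,s]$ agree on $\varphi$ for every $s$.*

*Proof.* Choose a sorted order on $A$ in which each $H_\alpha$ is an increasing interval. Order $A[P,s]$ by replacing these intervals with the runs.

We may assume that $\varphi$ uses only existential quantifiers. Each subformula that begins with a quantifier has at most one free variable. Let $\Phi$ be the set of these subformulas, regarded as formulas in $x$. The *label* $\lambda(a)$ consists of the members of $\Phi$ and the one-variable atoms that hold at $a$.

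Annotate position $i$ of $H_\alpha$ with the tuple
$$\Bigl(\lambda(h_i),\ \{(\rho(h_i,h_j),\lambda(h_j)):j\ne i\},\ \min(i,d+1),\ \min(n+1-i,d+1)\Bigr).$$
These tuples range over a finite alphabet that depends only on $\varphi$.

Call a word over this alphabet *correct* if, at each position, the last three components are those prescribed by the above expression. Here $\rho$ is computed from the positions, and the labels are read from the first components. Correctness is a first-order property of words, so it is recognised by a deterministic automaton. Let $N$ be its number of states, and let $\chi_\alpha(i)$ be its state after the first $i$ letters of the annotation of $H_\alpha$.

Suppose that $\chi_\alpha(i_\alpha)=\chi_\alpha(j_\alpha)$ for all $\alpha$. Give each element $x$ of a run the annotation of $\pi x$. The resulting words are correct, since they are obtained by repeating a loop of the automaton. We claim that, for every $x$ in $A[P,s]$,
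$$\{(\mathrm{tp}(x,y),\rho(x,y),\lambda(\pi y)):y\ne x\}=\{(\mathrm{tp}(\pi x,b),\rho(\pi x,b),\lambda(b)):b\ne\pi x\}.\tag{1}$$

First consider the elements $y$ that share no run with $x$. For these, $\mathrm{tp}(x,y)=\mathrm{tp}(\pi x,\pi y)$ by definition. We also have $\rho(x,y)=\rho(\pi x,\pi y)$:

- If their sorts differ, the sorts determine $\rho$.
- If they have the same sort and both lie outside its run, their distance is unchanged or exceeds $d$ in both structures.
- If they have the same sort and exactly one lies in the run, use the last two components of its annotation.

The map $\pi$ sends these $y$ onto the elements $b\ne\pi x$ that share no sequence $H_\alpha$ with $\pi x$. So their contributions to the two sides of (1) agree.

Now consider the elements $y$ in the same run as $x$. Here $\mathrm{tp}(x,y)$ is determined by $\rho(x,y)$. Their contributions agree by the second component of the annotation. This proves (1).

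Finally, we show by induction that each $\psi\in\Phi$ holds at $x$ exactly when it holds at $\pi x$. Write $\psi=\exists y\,\xi(x,y)$. The formula $\xi$ is a Boolean combination of atoms and smaller members of $\Phi$, applied to $x$ or $y$. By induction, its value for $y\neq x$ is determined by $\lambda(\pi x)$ and the triple in (1). Its value for $y=x$ is determined by $\lambda(\pi x)$. Hence (1) gives the induction step. As $\varphi$ is a Boolean combination of members of $\Phi$, the lemma follows. ∎

Fix $n>\max(N^2,d,2)$. By Ramsey's theorem, there is a number $M\ge n$ such that every sequence of $M$ distinct elements has a homogeneous subsequence of length $n$.

### 4.3 Frames and types

A *layout* declares each sort *small* or *large*. It provides a finite list of constant symbols for each small sort, and $n+2$ constant symbols for each large sort. A *frame* on $A$ for this layout is a sorted order together with an interpretation of the constants, such that:

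- the constants of a small sort list all its elements in increasing order;
- the constants of a large sort name its first element, its last element, and a homogeneous sequence $H_\alpha$ of length $n$ inside it.

Let $\tau_0(a)$ be the set of atomic $\sigma$-formulas and equalities satisfied by $a$ and the constants. This includes those that mention only constants. Write $\mathrm{side}(a,c)$ for the information whether $c<a$ or $a<c$.

We use three kinds of types. In each, $\tau_{r+1}(a)$ consists of $\tau_r(a)$ and the sets in the table, where $c$ ranges over the elements other than $a$. Each kind is used only under the stated assumptions.

| Kind | Sets recorded | Assumptions |
|---|---|---|
| full | $\{(\mathrm{tp}(a,c),\mathrm{side}(a,c),\tau_r(c))\}$ | none |
| split | $\{(\mathrm{tp}(a,c),\tau_r(c))\}$ and $\{(\mathrm{side}(a,c),\tau_r(c))\}$ | there is one sort, it is large, and $\varphi$ does not use $<$ |
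| plain | $\{(\mathrm{tp}(a,c),\tau_r(c))\}$ | as for split, and the structures are undirected |

There are finitely many types of each rank. A full type is expressible in $\mathrm{FO}^2[<]$ with constants, and a plain type in $\mathrm{FO}^2$ with constants.

### 4.4 Separating the old elements

Put $D=d+n$. Fix $L>(2k+2)D$ such that $n!$ divides $L-1$.

Given a frame on $A$ and a loop choice $P$, we define an ordered structure $A^+$. Keep the order on the old elements. Between each two consecutive old elements of a large sort, insert a *gap* of $L-1$ pads. Use the pads in the order in which they occur in their run.

If sort $\alpha$ has $m_\alpha$ old elements, this takes $s_\alpha=(m_\alpha-1)(L-1)/(j_\alpha-i_\alpha)$ additional factors. Thus $A^+$ is $A[P,s]$ with a sorted order.

The *phase* of a pad $x$ is the constant symbol of $H_\alpha$ that names $\pi x$. It depends only on the sort of $x$ and its position within its gap. Phases repeat with period less than $n$.

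**Lemma 9 (Padding).** *Let $A$ and $B$ carry frames for the same layout, and suppose that $\tau_k(a)=\tau_k(b)$ for some $a\in A$ and $b\in B$. Then, for every loop choice, $A^+$ and $B^+$ agree on $\varphi$.*

*Proof.* The constants satisfy the same atoms in $A$ and $B$. Below, "determines" always refers to one function that works for both structures. We first treat full and split types.

The construction gives two facts.

1. If a pair contains a pad, its $\mathrm{tp}$ is determined by the phase of each pad, the type $\tau_0$ of the old member if there is one, and the order of the pair. The order is needed only for two pads of the same sort.
2. For two old elements, $\rho$ is determined by their order and their types $\tau_0$. Indeed, old elements of a large sort are at least $L$ positions apart, and all elements of a small sort are named.

For a gap $G$, let $\gamma_0(G)$ be its sort. For $r\ge1$, let $\gamma_r(G)$ consist of its sort and two sets: the types $\tau_{r-1}$ of the old elements before $G$, and those of the old elements after $G$. Then $\gamma_r(G)$ determines $\gamma_{r-1}(G)$. Also, $\tau_r(c)$ determines which gaps adjacent to $c$ exist, and their values $\gamma_r$.

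For an old element $c$ and $|u|<L$, write $c+u$ for the element at offset $u$ from $c$. For $u\ne0$ this notation refers to a pad in an adjacent gap, when that gap exists. For $0\le r\le k$, define the *class* $\kappa_r(x)$ as follows.

- If $x=c+u$ with $|u|\le rD$, then $x$ is *$r$-near* $c$, and $\kappa_r(x)=(\tau_r(c),u)$.
- Otherwise $x$ is *$r$-deep* in a gap $G$, and $\kappa_r(x)$ consists of $\gamma_r(G)$ and the phase of $x$.

Since $L>2kD$, this is unambiguous. A class determines the phase of a pad, and the type $\tau_0$ of an old element.

We show by induction that $\kappa_r(x)$ determines the truth at $x$ of all formulas of rank at most $r$ in the logic of $\varphi$. This is clear for $r=0$. For $r\ge1$, it suffices to show that $\kappa_r(x)$ determines the set
$$\{(\text{atomic type of }(x,y),\ \kappa_{r-1}(y)) : y\in A^+\}.$$
Here $y=x$ is allowed, and the atomic type omits $<$ in the split case. We divide the elements $y$ into three groups. Facts 1 and 2 supply the atomic types throughout.

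*Case 1: $x=e+u$ is $r$-near an old element $e$.*

- **(a)** The element $y$ is $(r-1)$-near $e$, or is $(r-1)$-deep in a gap adjacent to $e$. Write $y=e+v$. The possible offsets $v$, and the contribution of each, are determined by $u$ and $\tau_r(e)$.
- **(b)** The element $y=c+v$ is $(r-1)$-near an old element $c\ne e$. Then $y$ lies on the same side of $x$ as $c$ does of $e$. If one of $x,y$ is a pad, no atom $S_j$ relates them, because $L-(2r-1)D>d$. The contribution of such pairs is determined by the set of pairs $(\mathrm{side}(e,c),\tau_{r-1}(c))$. If both are old, we need $\mathrm{tp}(e,c)$ and $\tau_{r-1}(c)$, together with the side when $<$ is in the vocabulary. In each case, $\tau_r(e)$ records the required set.
- **(c)** The element $y$ is $(r-1)$-deep in a gap not adjacent to $e$. Such gaps are exactly those immediately after an old element $c>e$, or immediately before an old element $c<e$. Each contains $(r-1)$-deep pads of every phase of its sort, and no atom $S_j$ relates these to $x$. Their contribution is determined by the set of pairs $(\mathrm{side}(e,c),\tau_{r-1}(c))$.

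*Case 2: $x$ is $r$-deep in a gap $G$.*

- **(a)** The element $y$ is $(r-1)$-deep in $G$. The $D=d+n$ positions on either side of $x$ are all of this kind. So every offset of absolute value at most $d$ occurs, with its phase determined by that of $x$. Beyond distance $d$, every phase of this sort occurs on both sides. The contribution is determined by $\gamma_{r-1}(G)$ and the phase of $x$.
- **(b)** The element $y$ is $(r-1)$-near an old element $c$. Then $y$ is on the same side of $x$ as $c$, and no atom $S_j$ relates $x$ and $y$. The contribution is determined by the side and the type $\tau_{r-1}(c)$, which $\gamma_r(G)$ records.
- **(c)** The element $y$ is $(r-1)$-deep in another gap. That gap immediately follows an old element to the right of $G$, or immediately precedes an old element to the left of $G$. As in Case 1(c), the contribution is determined by $\gamma_r(G)$.

This completes the induction for full and split types.

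For plain types, the type $t_\alpha$ is symmetric, so Fact 1 no longer needs the order. The vocabulary does not contain $<$ either. Redefine $\gamma_r(G)$, for $r\ge1$, as the set of types $\tau_{r-1}$ of all old elements. This is the same for every gap, and $\tau_r(c)$ determines it for any $c$.

Groups (a) and (b) are now handled as before, without recording sides. Group (c) contributes nothing new, because group (a) already contains $(r-1)$-deep pads of every phase at distance greater than $d$ from $x$. In Case 1 this follows from $L>(2k+2)D$ and the existence of a gap adjacent to $e$.

Finally, $\kappa_k(a)=(\tau_k(a),0)=\kappa_k(b)$. So $a$ and $b$ satisfy the same formulas of rank at most $k$, including the sentence $\varphi$. ∎

The factor that can be pumped depends on the structure. Our choice of $n$ provides one that works for two structures at once.

**Proposition 10 (Transfer).** *Let $A$ and $B$ carry frames for the same layout. If $\tau_k(a)=\tau_k(b)$ for some $a\in A$ and $b\in B$, then $A\models\varphi$ if and only if $B\models\varphi$.*

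*Proof.* Lemma 8 gives colourings $\chi^A_\alpha$ and $\chi^B_\alpha$ for each large sort. As $n>N^2$, there are indices $i_\alpha<j_\alpha$ that have equal colours under $\chi^A_\alpha$ and also under $\chi^B_\alpha$. Use these as the loop choice.

By Lemma 8 and invariance, $A$ agrees with $A^+$ on $\varphi$, and $B$ agrees with $B^+$. By Lemma 9, $A^+$ agrees with $B^+$. ∎

## 5 Proofs of the theorems

### 5.1 Elimination

*Proof of Theorem 5.* Use one sort per letter, and obtain $\varphi$ from Lemma 7. Let $A$ carry an arbitrary order $<_0$. Define a sorted order $<$ by comparing letters first and breaking ties with $<_0$. This definition is quantifier-free.

Declare a sort large if it has at least $M$ elements. In a large sort, let $H_\alpha$ be the lexicographically first homogeneous subsequence of length $n$ of its first $M$ elements. Naming these sequences, the endpoints of the large sorts and all elements of the small sorts gives a frame. Only finitely many layouts arise.

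The layout is described by an $\mathrm{FO}^2[<_0]$ sentence. Each constant $c$ is defined by an $\mathrm{FO}^2[<_0]$ formula $\delta_c$, because the $i$-th and the last element of a sort are so definable. An atom $R(x,c)$ can then be written as $\exists y\,(\delta_c(y)\wedge R(x,y))$, and similarly for the other atoms with constants. Hence every full type of rank $k$ is expressible in $\mathrm{FO}^2[<_0]$.

Take the disjunction of the sentences "the layout is $\Lambda$, and some element has full type $\tau$", over all pairs $(\Lambda,\tau)$ that occur in ordered models of the given sentence. By Proposition 10, this disjunction is equivalent to the given sentence on every ordered structure. It is therefore invariant. ∎

### 5.2 Undirected structures

*Proof of Theorem 3.* Given a name-invariant sentence, interpret its $i$-th constant as element number $\min(i,|A|)$ along the successor. This tuple is admissible, and its entries are definable in $\mathrm{FO}^2[S]$. Eliminating the constants as above gives an invariant sentence.

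Conversely, let $\varphi\in\mathrm{FO}^2[S]$ be invariant on undirected structures. Use one sort and $d=1$. Let $A$ and $B$ be undirected structures with admissible $M$-tuples, and suppose that they realise a common plain type of rank $k$ over these tuples. We claim that they agree on $\varphi$.

If the tuples have repetitions, they exhaust the structures, which are then isomorphic. Otherwise, order each structure so that the first constant comes first and the $M$-th comes last. The constants satisfy the same atoms in both structures, so the same indices select a homogeneous subsequence in each. This gives frames to which Proposition 10 applies with plain types, proving the claim.

Let $\psi$ say that some element has one of the plain types of rank $k$ realised over admissible tuples in undirected models of $\varphi$. By the claim, $\psi$ is equivalent to $\varphi$ for every admissible tuple. ∎

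### 5.3 Collapse

In a directed structure, the relations between pads may reveal the order. However, by Lemma 9 they reveal only which types occur on each side of an element. We fix this information by naming the outermost occurrences of each type.

*Proof of Theorem 2.* Use one sort and $d=1$. Each of the finitely many structures with fewer than $M$ elements is described up to isomorphism in $\exists^*\mathrm{FO}^2$. So consider structures with at least $M$ elements.

A *naming* consists of nested lists $C_0\subseteq\dots\subseteq C_k$ of constants denoting distinct elements, each constant being marked *left* or *right*. The list $C_0$ is $c_1,\dots,c_M$, with only $c_M$ marked right. The *shape* of a naming is this data without the interpretation of the constants.

Let $\omega_r(a)$ be the rank-$r$ type of $a$ over $C_r$, defined by the recursion for plain types. This definition makes sense in any structure and uses no order. Call a naming *saturated* if the following holds for every $r<k$:

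> Each element outside $C_{r+1}$ has the same type $\omega_r$ as some left constant of $C_{r+1}$ and as some right constant of $C_{r+1}$.

For a fixed shape, saturation is expressible in $\mathrm{FO}^2$ with constants.

Every structure under consideration has a saturated naming of size bounded in terms of $\varphi$. Choose $C_0$ arbitrarily. To obtain $C_{r+1}$, consider each type $\omega_r$ realised outside $C_r$. Add one such realisation as a left constant, and a second, if there is one, as a right constant.

Given a saturated naming, order the structure as follows. First come the left constants, in order of introduction. Then come the unnamed elements, in any order. Last come the right constants, in reverse order of introduction. The elements $c_1,c_M$ and the lexicographically first homogeneous subsequence of $C_0$ of length $n$ complete this order to a frame. Let $\tau_r$ denote split types in that frame.

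**Claim.** For two saturated namings of the same shape, $\omega_r(a)=\omega_r(b)$ implies $\tau_r(a)=\tau_r(b)$.

For $r=0$ this holds because the frame constants are selected from $C_0$ according to the atoms that $C_0$ satisfies. Now suppose that $\omega_{r+1}(a)=\omega_{r+1}(b)$. Then $\omega_r(a)=\omega_r(b)$, and the sets of pairs $(\mathrm{tp}(a,c),\omega_r(c))$ and $(\mathrm{tp}(b,c),\omega_r(c))$ agree. By induction, it remains to show that the same types $\omega_r$ occur on each side of $a$ and of $b$.

If an element outside $C_{r+1}$ lies to the left of $a$, then so do all left constants of $C_{r+1}$. By saturation, one of them has the same type $\omega_r$ as that element. The same holds on the right. So the types on either side of $a$ are exactly those of the constants of $C_{r+1}$ on that side.

Which constants these are depends only on which constant of $C_{r+1}$, if any, equals $a$. This is recorded in $\omega_{r+1}(a)$. So are the types $\omega_r$ of all these constants, since $\omega_{r+1}(a)$ lists the rank-$r$ types over $C_{r+1}$ of all elements. The claim follows.

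By the claim and Proposition 10, two structures agree on $\varphi$ whenever they have saturated namings of the same shape that realise a common type $\omega_k$. Hence, on structures with at least $M$ elements, $\varphi$ is equivalent to a finite disjunction of sentences
$$\exists\bar z\;\bigl(\bar z\text{ is a saturated naming of the given shape}\ \wedge\ \exists x\;\omega_k(x)=\omega\bigr).$$
The disjunction ranges over the shapes within our size bound, and over the types $\omega$ that occur with them in models of $\varphi$.

The fragment $\exists^*\mathrm{FO}^2$ is closed under disjunction, so $\varphi$ is definable in it. Applying this to the invariant sentence $\neg\varphi$ gives the $\forall^*\mathrm{FO}^2$ definition. ∎

**Remark 11.** All three translations are computable. The numbers $N$ and $M$ are computable from the sentence, so we can list the candidate disjuncts. Finite satisfiability is decidable for $\mathrm{FO}^2$ with constants [5] and for $\mathrm{FO}^2[<]$ [10]. For each satisfiable candidate, find one finite model (an undirected one with an admissible tuple, for Theorem 3) and evaluate the given sentence on it. Proposition 10 shows that this one test decides whether to keep the candidate.

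## 6 Summary and discussion

With two variables, an invariant successor stays within first-order logic on all finite structures. On undirected structures it amounts to naming finitely many arbitrary elements. It is strictly weaker than an invariant order, and it adds nothing once the order is available.

The conjecture of Bednarczyk and Grange is not decided by these results. Padding keeps old elements from being consecutive, but it does not hide their relative order. A formula such as $\exists y\,(x<y\wedge E(x,y))$ therefore survives our construction. By Theorem 5, any proof of that conjecture extends at once to $\mathrm{FO}^2[W]$.

Our arguments also do not cover counting quantifiers, since copying an element changes the number of neighbours of other elements. Finally, Proposition 4 shows that an exact characterisation of $\mathrm{inv}\text{-}\mathrm{FO}^2[S]$ on directed structures needs more than constants. We leave these two extensions open.
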